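\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Critical waves outside cylinders]{Scattering for the energy-critical wave equation outside rough and trapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing energy-critical wave equation
\[
u_{tt}-\Delta u+u^5=0
\]
with Dirichlet conditions on $\Omega\times\R$, where $\Omega$ is the exterior of a compact planar obstacle whose boundary is locally a continuous graph. We prove that all finite energy data give global solutions which scatter. Nothing is assumed about trapped rays, and the boundary may have cusps or be nowhere differentiable. A Virial-Morawetz estimate along the axis reduces the problem to a self-similar scenario. We exclude this scenario by showing that it would be both analytic and compactly supported in the axial variable.
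\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the defocusing quintic wave equation
\begin{equation}\label{NLW}
\begin{cases}
u_{tt}-\Delta u+u^5=0 \quad\text{in }\R\times\mathcal O,\qquad u|_{\partial\mathcal O}=0,\\
(u,u_t)(0)=(u_0,u_1)\in\dot H^1_0(\mathcal O)\times L^2(\mathcal O),
\end{cases}
\end{equation}
where $\mathcal O\subset\R^3$ is open and $u$ is real-valued. Solutions conserve the energy
\[
E[u]=\int_{\mathcal O}\Big(\frac12u_t^2+\frac12|\nabla u|^2+\frac16u^6\Big)dx.
\]
The scaling $u\mapsto\ell^{1/2}u(\ell t,\ell x)$ gives a solution on $\ell^{-1}\mathcal O$ with the same energy, so the problem is \textit{energy-critical}.

We begin with the earlier work. For $\mathcal O=\R^3$, global existence is due to Struwe \cite{St}, Grillakis \cite{Gr} and Shatah-Struwe \cite{ShSt}, and scattering to Bahouri-Shatah \cite{BS} and Bahouri-G\'erard \cite{BG}. Global existence was extended to the exterior of a strictly convex obstacle by Smith-Sogge \cite{SmSo}, and to smooth domains by Burq-Lebeau-Planchon \cite{BLP}. Scattering is more sensitive to the geometry. It was obtained by Blair-Smith-Sogge \cite{BSS} for star-shaped obstacles and by Abou Shakra \cite{AS} for a larger class admitting a Morawetz multiplier. Recently, Lafontaine-Laurent \cite{LL} proved the first result with a trapped ray, outside two strictly convex obstacles, where the trapping is unstable. On product spaces, Hari-Visciglia \cite{HV} proved small data scattering for the energy-critical Klein-Gordon equation on $\R^d\times M^2$, and Forcella-Hari \cite{FH} treated large data on $\R^d\times\mathbb T$ for subcritical powers.

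These works leave open what happens to large solutions when the trapping is stable or the boundary has no smoothness. Our main result answers both questions for cylindrical obstacles. We say that $\Omega\subset\R^2$ has \textit{continuous boundary} if, near each boundary point and after a rotation, it coincides with $\{y_2>\gamma(y_1)\}$ for some continuous $\gamma:\R\to\R$.

\begin{theorem}\label{main}
Let $\mathcal O=\Omega\times\R$, where $\Omega\subset\R^2$ is a nonempty open set satisfying one of the following:
\begin{itemize}
\item[(i)] $\Omega$ is connected, has compact complement and has continuous boundary;
\item[(ii)] $\Omega+(0,h)\subset\Omega$ for all $h\geq0$.
\end{itemize}
Then, for all data in $\dot H^1_0\times L^2$, problem \eqref{NLW} has a unique global solution with $(u,u_t)\in C(\R;\dot H^1_0\times L^2)$ and $u\in L^5_{\rm loc}(\R;L^{10})$. It satisfies $\|u\|_{L^5(\R;L^{10})}\leq C(E[u],\Omega)$ and scatters. That is, there are finite energy solutions $u^\pm$ of the linear Dirichlet wave equation on $\mathcal O$ such that
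\[
\lim_{t\to\pm\infty}\|\nabla_{t,x}(u-u^\pm)(t)\|_{L^2}=0.
\]
\end{theorem}

Case (i) contains any finite family of disjoint parallel circular cylinders, and cylinders whose section has a cavity carrying a stable periodic ray. To our knowledge, scattering is new already for these smooth examples, and global existence is new for boundaries which are only continuous. No symmetry is imposed on the data.

The proof uses only two properties of the cross-section. Let $(Y,\mu)$ be a $\sigma$-finite measure space with $L^2(Y)$ separable, let $\cL\geq0$ be self-adjoint on $L^2(Y)$, and put $P_\lambda=\mathbf 1_{(\lambda/2,\lambda]}(\sqrt\cL)$. We call $\cL$ \textit{admissible} if there are a constant $\Lambda$ and a nonincreasing function $\theta$, tending to $0$ at infinity, such that:
\begin{itemize}
\item[(H1)] $0\leq g\leq1$ implies $0\leq e^{-t\cL}g\leq1$, and $\|e^{-t\cL}\|_{L^2\to L^\infty}\leq\Lambda t^{-1/2}$ for $t>0$;
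\item[(H2)] $\displaystyle\frac1T\int_0^T\|e^{is\sqrt\cL/\lambda}P_\lambda g\|_{L^\infty}\,ds\leq\theta(T)\lambda\|g\|_{L^2}$ for all $\lambda,T>0$ and $g\in L^2(Y)$.
\end{itemize}
Condition (H2) asks for some dispersion on average, at no particular rate.

\begin{theorem}\label{abstractthm}
If $\cL$ is admissible, then all finite energy data for
\begin{equation}\label{eq}
u_{tt}-u_{zz}+\cL u+u^5=0,\qquad x=(y,z)\in Y\times\R,
\end{equation}
give a global solution, which scatters and obeys $\|u\|_{L^5_tL^{10}_x}\leq C(E[u],\Lambda,\theta)$.
\end{theorem}

As in Tzvetkov-Visciglia \cite{TV} and \cite{HV}, the Strichartz estimates come from dispersion in $z$ alone. We localize almost minimal blow-up solutions by the induction on energy of Bourgain \cite{Bo} and Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}, together with a scattering criterion in the spirit of Tao \cite{Tao}. The localization is in frequency and in $z$, so we never need a limit of rescaled cross-sections. An interaction estimate for one-dimensional marginals, of the kind used by Planchon-Vega \cite{PV} and Dodson-Murphy \cite{DM}, then forces the length scale to grow linearly in time.

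In $\R^3$ this self-similar scenario is excluded using the dilation vector field (see \cite{ShSt,KM}), which is not available here. We first gain regularity from the Duhamel formula at $t=+\infty$, following the strategy of Killip-Tao-Visan \cite{KTV}. The main new point is that the time decay of the nonlinearity lets us repeat this gain with constants independent of the number of derivatives. This gives analyticity in $z$, which is incompatible with finite speed of propagation.

\begin{remark}
Translation invariance in $z$ is essential to the proof, and we make no claim about bounded obstacles in $\R^3$. Bounded cross-sections are not covered either, since eigenfunctions violate {\rm(H2)}. In that case one expects long wave packets to be governed by a one-dimensional mass-critical Schr\"odinger system, whose scalar model is the subject of Dodson \cite{Do}.
\end{remark}

Theorem \ref{main} follows from Theorem \ref{abstractthm} and the next linear result.

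\begin{proposition}\label{domains}
If $\Omega$ is as in Theorem \ref{main}, then the Dirichlet Laplacian on $\Omega$ is admissible.
\end{proposition}

Section 2 contains the linear estimates and the local theory. In Section 3 we prove the scattering criterion and the localization. Theorem \ref{abstractthm} is proved in Section 4, and Proposition \ref{domains} in Section 5.

\section{Notation and preliminaries}

Until Section 5 we fix $\Lambda$ and $\theta$. Implicit constants may depend on them and on an upper bound for the energy. When we consider a sequence of solutions, \textit{the admissible operator may change along the sequence}. The class of problems is invariant under
\[
(\mu,\cL,u)\mapsto\big(\ell^{-2}\mu,\ \ell^2\cL,\ \ell^{1/2}u(\ell t,y,\ell z)\big),
\]
which preserves the energy and the norm $\|u\|_{S(I)}=\|u\|_{L^5_IL^{10}_x}$. We omit $I$ when it is clear, and write $\|\cdot\|$ for the $L^2$ norm.

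Let $H=\cL-\partial_z^2$. We identify $(u,u_t)$ with $\psi=H^{1/2}u+iu_t\in L^2(Y\times\R;\mathbb C)$, so that $E=\frac12\|\psi\|^2+\frac16\|u\|_{L^6}^6$. We set
\[
U(t)=e^{-itH^{1/2}},\qquad W\psi(t)=\Re H^{-1/2}U(t)\psi .
\]
Thus $W\psi$ is the free wave with data $\psi$. We use the commuting projections
\[
P_{\leq N}=\mathbf 1_{[0,N]}(\sqrt\cL),\quad P_{>N}=1-P_{\leq N},\quad Q_N=\mathbf 1_{[0,N]}(|D_z|),\quad \Pi_N=P_{\leq N}Q_N,
\]
and write $u_\lambda=P_\lambda u$, $u_{\leq N}=P_{\leq N}u$, and so on. Sums over $\lambda$ are dyadic. We fix an even $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$.

By (H1), $\cL$ is injective and the Bernstein inequalities
\begin{equation}\label{bern}
\|P_{\leq N}g\|_{L^\infty_y}\lesssim N\|g\|_{L^2_y},\qquad \|P_{\leq N}g\|_{L^2_y}\lesssim N\|g\|_{L^1_y}
\end{equation}
hold. Real interpolation \cite[Theorem 5.6.1]{BL} of the resulting $L^2$ and $L^\infty$ bounds for the map $(g^\lambda)\mapsto\sum P_\lambda g^\lambda$ gives
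\begin{equation}\label{besov}
\|g\|_{L^r_y}^r\lesssim\sum_\lambda\lambda^{r-2}\|g_\lambda\|_{L^2_y}^r,\qquad 2<r<\infty .
\end{equation}
Since $\|u\|^2_{L^\infty_zL^2_y}\leq\|u\|\|u_z\|$, we deduce
\begin{equation}\label{sob}
\|u\|_{L^6}+N^{-1/2}\|u_{\leq N}\|_{L^\infty}+N\|u_{>N}\|+N\|(1-Q_N)u\|\lesssim\|H^{1/2}u\|.
\end{equation}
The form of $\cL$ is a Dirichlet form, so normal contractions operate on it \cite[Theorem 1.4.1]{FOT}. In particular, for real $g$,
\begin{equation}\label{chain}
\|\cL^{1/2}(g^5)\|_{L^2_y}\leq5\|g\|_{L^\infty_y}^4\|\cL^{1/2}g\|_{L^2_y}.
\end{equation}

\subsection{Linear estimates}

\begin{lemma}[Strichartz estimates]\label{str}
The function $f=H^{-1/2}U(t)\psi$ satisfies
\begin{gather}
\|f\|_{S(\R)}^5\lesssim\sum_\lambda\|\langle D_z/\lambda\rangle^{-1/5}P_\lambda\psi\|^5\lesssim\|\psi\|^5,\label{S1}\\
N^{-1/4}\|f_{\leq N}\|_{L^4_tL^\infty_x}+N^{1/5}\|f_{>N}\|_{L^5_tL^{10}_zL^5_y}\lesssim\|\psi\|.\label{S2}
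\end{gather}
\end{lemma}

\begin{proof}
On the line, at frequencies $\langle\xi\rangle\sim N$, stationary phase bounds the kernel of $e^{it\langle D\rangle}$ by $CN^{3/2}|t|^{-1/2}$. By \cite{KT} and summation in $N$,
\[
\|e^{it\langle D\rangle}g\|_{L^q_tL^r_z}\lesssim\|g\|_{H^{4/5}},\qquad (q,r)\in\{(4,\infty),(5,10),(6,6)\}.
\]
We rescale this to each mass in the spectrum of $\sqrt\cL$. The spectral theorem and Minkowski's inequality give
\begin{equation}\label{S0}
\|f_\lambda\|_{L^q_tL^r_zL^2_y}\lesssim\lambda^{\frac1q-1}\|\langle D_z/\lambda\rangle^{-1/5}P_\lambda\psi\|.
\end{equation}
By \eqref{besov} and $\ell^5\subset\ell^{10}$, we have $\|f\|_S^5\lesssim\sum\lambda^4\|f_\lambda\|^5_{L^5_tL^{10}_zL^2_y}$, which proves \eqref{S1}. Estimate \eqref{S2} follows from \eqref{S0} and \eqref{bern} by summing geometric series.
\end{proof}

The following lemma is the only place where (H2) is used.

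\begin{lemma}\label{inverse}
Let $\psi_n$ be bounded in $L^2$, with $\psi_n=P_{>1/R}P_{\leq R}\psi_n$ for a fixed $R$. If $\|W\psi_n\|_{L^\infty_{t,z}L^2_y}\to0$, then $\|W\psi_n\|_{S(\R)}\to0$.
\end{lemma}

\begin{proof}
By \eqref{S1} we may replace $\psi_n$ by $\chi(D_z/N)\psi_n$ for a fixed $N$, which preserves the hypothesis. Constants may now depend on $R$ and $N$, and we drop the index $n$. The function $f=H^{-1/2}U(t)\psi$ is a superposition of waves $e^{i(z\xi-t\omega)}$, with $\omega=\sqrt{m^2+\xi^2}$ and $m$ in the spectrum of $\sqrt\cL$. The points $(\omega,\xi)$ lie in a fixed compact subset of $\{\omega>|\xi|\}$.

For small $\delta>0$, use a smooth partition of unity in the velocity $\xi/\omega$ to write $\psi=\sum\psi_j$ and $f=\sum f_j$, where $|\xi/\omega-v_j|\leq\delta$ on the $j$th piece and $v_j=j\delta$. Put
\[
F_j(t,z)=\|f_j\|_{L^2_y},\qquad G_j(t,z)=\|f_j\|_{L^\infty_y}\lesssim F_j(t,z).
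\]
As in \cite{BGu}, we start from the pointwise bound
\begin{equation}\label{broad}
\|f\|_{L^\infty_y}\leq5\max_jG_j+\sum_{|j-k|\geq3}(G_jG_k)^{1/2}.
\end{equation}

Each $f_j$ is the convolution in $(t,z)$ of $\Re f$ with a fixed Schwartz function. Hence $F_j\to0$ uniformly as $n\to\infty$. If $|j-k|\geq3$, then for each pair of masses the map $(\xi,\xi')\mapsto(\xi+\xi',\omega+\omega')$ is injective on the relevant rectangle, with Jacobian at least $\delta$. Plancherel's theorem gives $\|F_jF_k\|_{L^2_{t,z}}\lesssim\delta^{-1/2}$. So the last sum in \eqref{broad} tends to zero in $L^6_{t,z}$.

On the $j$th piece, $\omega-v_j\xi=c_jm+O(\delta)$, where $c_j=(1-v_j^2)^{1/2}\gtrsim1$. By \eqref{S0},
\[
\big\|f_j(t+s,z+v_js)-e^{-isc_j\sqrt\cL}f_j(t,z)\big\|_{L^6_{t,z}L^\infty_y}\lesssim |s|\delta\|\psi_j\|.
\]
Average the sixth powers over $s\in[0,T]$, and apply (H2) and \eqref{bern} to $f_j(t,z)$. We obtain
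\[
\|G_j\|_{L^6}^6\lesssim\theta(cT)\|F_j\|_{L^6}^6+(T\delta)^6\|\psi_j\|^6\lesssim\big(\theta(cT)+(T\delta)^6\big)\|\psi_j\|^6 .
\]
Summing in $j$, and taking $T$ large and then $\delta$ small, shows that $f\to0$ in $L^6_{t,z}L^\infty_y$. Since $f$ is bounded in $L^6_{t,z}L^2_y$, it tends to zero in $L^6_{t,x}$. Finally, $\|f\|_S\leq\|f\|_{L^6_{t,x}}^{3/5}\|f\|_{L^4_tL^\infty_x}^{2/5}$.
\end{proof}

\subsection{Well-posedness theory}

A solution of \eqref{eq} on $I\ni0$ is a function $u\in S_{\rm loc}(I)$ with $\psi\in C(I;L^2)$ and
\[
\psi(t)=U(t)\psi(0)-i\int_0^tU(t-s)u^5(s)\,ds .
\]
Equivalently, $u=W\psi(0)-\mathcal D(u^5)$, where $\mathcal DF=\int_0^tH^{-1/2}\sin((t-s)H^{1/2})F(s)\,ds$. By Minkowski's inequality, $\mathcal D$ maps $L^1L^2$ to $S$. Likewise, if $P$ is one of our projections and $t_0\in I$, the bounds by $\|\psi\|$ in Lemma \ref{str} hold for $Pu$ on $I$, with $\|\psi\|$ replaced by
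\begin{equation}\label{duh}
\|P\psi(t_0)\|+\|P(u^5)\|_{L^1_IL^2}.
\end{equation}
Since $\|u^5\|_{L^1L^2}=\|u\|_S^5$, the contraction principle gives a unique local solution. If its $S$ norm is finite up to an end of its lifespan, then $U(-t)\psi(t)$ converges there. That end is then infinite, and $u$ scatters.

\begin{lemma}[Stability]\label{stab}
Let $0\in I$, $\|v\|_{S(I)}\leq A$ and $\|v-W\psi_0+\mathcal D(v^5)\|_{S(I)}\leq\eps$. If $\eps\leq\eps_0(A)$, then the solution with data $\psi_0$ exists on $I$ and $\|u-v\|_{S(I)}\leq C(A)\eps$.
\end{lemma}

\begin{proof}
The difference $w=u-v$ obeys $\|w\|_{S([0,t])}\leq\eps+C\|v^4|w|+|w|^5\|_{L^1_{[0,t]}L^2}$. Split $I$ into $O(1+A^5)$ intervals on which $v$ is small in $S$, and apply a continuity argument on each in turn.
\end{proof}

The case $v=0$ is the small data theory. We next introduce the marginals
\[
e=\int_Y\Big(\frac{u_t^2+u_z^2+|\cL^{1/2}u|^2}2+\frac{u^6}6\Big),\qquad p=-\int_Yu_tu_z,\qquad \sigma=\int_Y(u_t^2+u_z^2)-e .
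\]
They satisfy $|p|,|\sigma|\leq e$ and, in the sense of distributions in $(t,z)$,
\begin{equation}\label{cons}
e_t+p_z=0,\qquad p_t+\sigma_z=0 .
\end{equation}
Indeed, the identities for the linear equation with a source in $L^1L^2$ follow by density, and $u^5\partial u=\partial(u^6/6)$ for $\partial=\partial_t,\partial_z$. Therefore $E=\int e\,dz$ and $\int p\,dz$ are conserved, and energy travels in $z$ with speed at most one:
\begin{equation}\label{fsp}
\int_{|z|>R+|t|}e(t)\leq\int_{|z|>R}e(0),\qquad \int_{|z|<R}e(t)\leq\int_{|z|<R+|t|}e(0).
\end{equation}
The same holds for the linear energy of free waves.

\begin{lemma}[Nonlinear estimates]\label{nl}
For a solution with $\|u\|_{S(I)}\leq A$ we have, on $I$,
\begin{gather}
\|P_{>N}[(u_{\leq M})^5]\|_{L^1L^2}\lesssim N^{-1}\|u_{\leq M}\|_{L^4L^\infty}^4\lesssim_AM/N,\label{F1}\\
\|P_{\leq N}[(u_{>M})^5]\|_{L^1L^2}\lesssim_AN/M.\label{F2}
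\end{gather}
Moreover, let $u_n$ be solutions on $I_n\ni0$ with bounded energies and $S(I_n)$ norms. Then
\[
\lim_{N\to\infty}\limsup_n\|P_{>N}\psi_n(0)\|=0\ \Longrightarrow\ \lim_{N\to\infty}\limsup_n\|P_{>N}(u_n^5)\|_{L^1_{I_n}L^2}=0 .
\]
The same implication holds for $P_{\leq N}$ as $N\to0$.
\end{lemma}

\begin{proof}
For \eqref{F1}, apply \eqref{chain} to $P_{>\eps}u_{\leq M}$, let $\eps\to0$ and use \eqref{S2}. By \eqref{bern}, the left side of \eqref{F2} is at most $CN\|u_{>M}\|^5_{L^5_tL^{10}_zL^5_y}$, and \eqref{S2} applies again.

For the last statement, we may subdivide and iterate, and so assume $\|u_n\|_{S(I_n)}\leq\delta$ with $\delta$ small. Let $m\leq\delta^5$ be the double limit in the conclusion. By \eqref{duh}, $\limsup_{M\to\infty}\limsup_n\|P_{>M}u_n\|_S\lesssim m$. Now
\[
|u^5-(u_{\leq M})^5|\lesssim u^4|u_{>M}|+|u_{>M}|^5 .
\]
Using \eqref{F1} and letting $n$, $N$ and $M$ tend to infinity in this order, we get $m\lesssim\delta^4m+m^5$. Hence $m=0$. For low frequencies, exchange the two projections and use \eqref{F2}.
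\end{proof}

\section{Scattering criterion and localization}

\subsection{Scattering criterion}

We call a bounded sequence of data $\psi_n$, with energy densities $e_n$, \textit{localized} if
\[
\lim_{R\to\infty}\limsup_n\Big(\|P_{\leq1/R}\psi_n\|+\|P_{>R}\psi_n\|+\int_{|z|>R}e_n\,dz\Big)=0 .
\]

\begin{lemma}\label{decay}
If $\psi_n$ is localized, then
\[
\lim_{T\to\infty}\limsup_n\Big(\|W\psi_n\|_{S(\{|t|\geq T\})}+\sup_{|t|\geq T}\|W\psi_n(t)\|_{L^6}\Big)=0 .
\]
\end{lemma}

\begin{proof}
Apply $P_{>1/R}P_{\leq R}$ to the pair $(u,u_t)(0)$, and then multiply it by $\chi(z/R')$ with $R'\gg R\gg1$. The error is small in the energy space. Next apply $\chi(D_z/N)$ with $N\gg R$. This changes the free wave by a small amount in $S$, by \eqref{S1}, and in $L^\infty_tL^6_x$, by interpolating the $L^2$ and $L^\infty$ bounds in \eqref{sob}.

The resulting wave $f$ is bounded in $L^2$. The one-dimensional dispersive estimate for each mass, together with \eqref{bern}, gives $\|f(t)\|_{L^\infty}\leq C|t|^{-1/2}$ uniformly in $n$. Thus $\|f(t)\|_{L^6}\leq C|t|^{-1/3}$ and $\|f(t)\|_{L^{10}}^5\leq Ct^{-2}$.
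\end{proof}

\begin{proposition}[Scattering criterion]\label{crit}
Let $u_n$ be solutions with localized data, and suppose that $\|u_n\|_{S([0,T_n])}$ is bounded for some $T_n\to\infty$. Then, along a subsequence, $u_n$ is global forward in time and
\[
\lim_{T\to\infty}\limsup_n\|u_n\|_{S([T,\infty))}=0 .
\]
\end{proposition}

\begin{proof}
We may assume that $s_j=\lim_n\|u_n\|^5_{S([0,j])}$ exists for each integer $j$. These numbers increase to a finite limit $s_\infty$. Given a small $\eps>0$, choose $j$ with $s_\infty-s_j<\eps$.

By Lemma \ref{nl} and \eqref{fsp}, the sequence $\psi_n(j)$ is localized. Lemma \ref{decay} gives an integer $T>j$ such that, for large $n$, the free evolution of $\psi_n(j)$ from time $j$ has $S([T,\infty))$ norm at most $\eps$. The Duhamel integral over $[j,T]$ contributes $O(\eps)$. So the free evolution from time $T$ has $S([T,\infty))$ norm $O(\eps)$, and the small data theory concludes the proof.
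\end{proof}

\subsection{Localization}

Let $\mathcal S(E)$ be the supremum of $\|u\|_{S(I)}$ over all admissible operators with our $\Lambda,\theta$, all compact intervals $I$, and all solutions on $I$ with energy at most $E$. It is finite for small $E$, and Theorem \ref{abstractthm} amounts to its finiteness for all $E$. From now on we assume, for contradiction, that
\[
E_c:=\sup\{E:\mathcal S(E)<\infty\}<\infty .
\]
A sequence of solutions $u_n$ on compact intervals $I_n\ni0$ is called \textit{critical} if $E[u_n]\to E_c$ and the $S$ norms on both $I_n\cap\{t\geq0\}$ and $I_n\cap\{t\leq0\}$ tend to infinity.

Whenever $u_n$ has $S$ norm larger than $1$ on each side of $t$, we define
\[
\ell_n(t)=\min\{\ell>0:\|u_n\|_{S([t-\ell,t+\ell])}=1\}.
\]
The function $\ell_n$ is $1$-Lipschitz. We also let $z_n(t)$ be a median of $e_n(t,z)\,dz$.

\begin{proposition}\label{loc}
Let $u_n$ be a critical sequence with $\ell_n(0)=1$ and $z_n(0)=0$. Then, along a subsequence, $\psi_n=\psi_n(0)$ is localized,
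\[
\lim_{N\to\infty}\limsup_n\|(1-Q_N)\psi_n\|=0,\qquad\text{and}\qquad\liminf_n\int_{-1}^1\|u_n\|_{L^6}^6\,dt>0 .
\]
\end{proposition}

\begin{proof}
We pass to subsequences freely. We also rescale and translate, and recover the normalization in Step 5. Two situations are impossible.

\begin{itemize}
\item[(A)] There is a bounded sequence $\phi_n$ with $\|\psi_n-\phi_n\|^2\leq\|\psi_n\|^2-c$, $\|W\phi_n(0)\|_{L^6}\to0$, and $\|W\phi_n\|_S\to0$ on one of the half-lines $\pm t\geq0$.
\item[(B)] In $L^2$ we have $\psi_n=\psi_n^1+\psi_n^2+o(1)$, both pieces have energy at most $E_c-c$, and the corresponding solutions satisfy $\|v_n^4w_n\|_{L^1_\R L^2}\to0$.
\end{itemize}
In case (A), the data $\psi_n-\phi_n$ have energy at most $E_c-c/4$ for large $n$. Their solutions are bounded in $S(\R)$, so Lemma \ref{stab} bounds $u_n$ on one half-line. In case (B), $v_n$ and $w_n$ are bounded in $S(\R)$. By H\"older's inequality, all mixed terms of $(v_n+w_n)^5$ tend to zero in $L^1L^2$, and Lemma \ref{stab} applies to $v_n+w_n$. Both conclusions contradict criticality.

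We shall also use an elementary fact. If measures $\nu_n$ on $\R$ of bounded mass converge vaguely, a diagonal argument gives $r_n\to\infty$ such that their restrictions to $[-6r_n,6r_n]$ are tight. In particular, $\nu_n(\{r_n\leq|s|\leq6r_n\})\to0$.

\textit{Step 1. Frequencies of $\cL$.} By the small data theory, $\|W\psi_n\|_S\gtrsim1$. By \eqref{S1}, we may rescale so that $\|P_1\psi_n\|\gtrsim1$. Apply the fact above to the spectral measures of $\log\sqrt\cL$ at $\psi_n$. If they are not tight, there are $a_n,b_n$ with $b_n/a_n\to\infty$ such that
\[
\psi_n=P_{\leq a_n}\psi_n+P_{>b_n}\psi_n+o(1),
\]
and both pieces have norm at least $c$. Let $v_n,w_n$ be the corresponding solutions. At $t=0$, \eqref{sob} gives $\int|v_n|^5|w_n|\lesssim a_n/b_n$. So the two energies add up to $E_c+o(1)$, and each is at most $E_c-c'$.

Choose $\alpha_n,\beta_n$ so that $\alpha_n/a_n$, $\beta_n/\alpha_n$ and $b_n/\beta_n$ tend to infinity. Lemma \ref{nl}, used at the scales $a_n$ and $b_n$, gives $\|P_{>\alpha_n}v_n\|_S+\|P_{\leq\beta_n}w_n\|_S\to0$. Also,
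\[
\|(P_{\leq\alpha_n}v_n)^4P_{>\beta_n}w_n\|_{L^1L^2}\lesssim\alpha_n/\beta_n\to0
\]
by \eqref{S2} and \eqref{sob}. This is (B). Hence the spectral measures are tight.

\textit{Step 2. Frequencies in $z$.} Let $N_n\to\infty$ and $\phi_n=(1-Q_{N_n})\psi_n$. By Step 1, \eqref{S1} and \eqref{sob}, $\|W\phi_n\|_S+\|W\phi_n(0)\|_{L^6}\to0$. Since (A) is impossible, $\|\phi_n\|\to0$.

\textit{Step 3. Concentration in $z$.} By Step 1 and Lemma \ref{inverse}, there are a fixed $R$, times $t_n$, and real unit vectors $g_n=P_{>1/R}P_{\leq R}g_n$ in $L^2(Y)$ such that, after a translation in $z$,
\begin{equation}\label{bubble}
\langle W\psi_n(t_n)|_{z=0},g_n\rangle\geq c .
\end{equation}
Let $k_n$ correspond to the pair $(\frac12\cL^{-1/2}e^{-|z|\sqrt\cL}g_n,0)$. This sequence is localized. Since $H$ maps the first component to $g_n\otimes\delta_0$, \eqref{bubble} reads $\Re\langle\psi_n,U(-t_n)k_n\rangle\geq c$. If $t_n\to\pm\infty$, then by Lemma \ref{decay} a small fixed multiple of $U(-t_n)k_n$ satisfies (A). So $t_n$ is bounded.

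By \eqref{bubble} and the Sobolev inequality in $z$, the linear energy of $W\psi_n(t_n)$ in $|z|\leq1$ is bounded below. By finite speed of propagation, the vague limit of $e_n(0)\,dz$ is not zero.

\textit{Step 4. Tightness in $z$.} Choose $r_n$ for the measures $e_n(0)\,dz$, and suppose that they are not tight. Apply $P_{>r_n^{-1/2}}$ to the data, which changes them by $o(1)$. The resulting pair $(f_n,h_n)$ has $\|f_n\|=o(r_n)$. Therefore, up to $o(1)$ in the energy space, it is the sum of
\[
\chi(z/r_n)(f_n,h_n)\qquad\text{and}\qquad(1-\chi(z/3r_n))(f_n,h_n).
\]
The energies of these pieces are bounded below and add up to $E_c+o(1)$. The first piece is localized. By \eqref{fsp}, the corresponding solutions satisfy $v_nw_n=0$ for $|t|<r_n/2$. By Proposition \ref{crit}, applied in both time directions, $\|v_n\|_{S(\{|t|\geq r_n/2\})}\to0$. This is (B). Hence $\psi_n$ is localized, and the medians are bounded.

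\textit{Step 5. The time scale.} By Step 1 and \eqref{sob}, $\limsup_n\|W\psi_n\|_{S([-\delta,\delta])}\to0$ as $\delta\to0$. So $\ell_n(0)\gtrsim1$. If $\ell_n(0)\to\infty$, Proposition \ref{crit} would bound $\|u_n\|_{S([0,\infty))}$. Thus $\ell_n(0)\sim1$, and we may return to $\ell_n(0)=1$ and $z_n(0)=0$.

By Lemma \ref{nl}, there is $N$ such that $\|P_{>N}u_n\|_{S([-1,1])}\leq1/4$ for large $n$. Also $|P_{\leq N}u_n|\leq B:=CN^{1/2}$. Where $|u_n|>2B$, we have $|u_n|\leq2|P_{>N}u_n|$. Hence
\[
2^{-5}\leq\|u_n\mathbf 1_{|u_n|\leq2B}\|^5_{S([-1,1])}\leq4B^2\int_{-1}^1\|u_n\|_{L^6}^3\,dt ,
\]
which proves the last claim.
\end{proof}

\section{Scattering: Proof of Theorem \ref{abstractthm}}

Since $E_c<\infty$, there are solutions $u_n$ on compact intervals, with $E[u_n]\to E_c$ and $S$ norms tending to infinity. Divide each interval into three parts with equal $S$ norm, and let $J_n$ be the middle one. For any $t_n\in J_n$, the sequence $u_n(t_n+\cdot)$ is critical.

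Arguing by contradiction, Proposition \ref{loc} gives the following uniform statements. For each $\eps>0$ there is $R=R(\eps)$ such that, for all large $n$ and all $t\in J_n$, with $\ell=\ell_n(t)$,
\begin{equation}\label{tight}
\|P_{\leq1/(R\ell)}\psi_n(t)\|+\|(1-\Pi_{R/\ell})\psi_n(t)\|+\int_{|z-z_n(t)|>R\ell}e_n(t)\,dz\leq\eps .
\end{equation}
There is also $c_0>0$ such that, for all large $n$ and all $t\in J_n$,
\begin{equation}\label{pot}
\int_{t-\ell}^{t+\ell}\|u_n(s)\|_{L^6}^6\,ds\geq c_0\ell .
\end{equation}

\subsection{Virial-Morawetz estimate}

\begin{proposition}\label{virial}
There is $C_0$ such that, for large $n$ and all $t_1<t_2$ in $J_n$,
\[
t_2-t_1\leq C_0\big(\ell_n(t_1)+\ell_n(t_2)\big).
\]
\end{proposition}

\begin{proof}
Drop the index $n$, and write $\ell_i=\ell(t_i)$ and $Z(t)=\|u(t)\|_{L^6}^6\leq6E$. The intervals $[t-\ell(t),t+\ell(t)]$ with $t\in[t_1,t_2]$ all lie in $[t_1-\ell_1,t_2+\ell_2]$. Vitali's covering lemma and \eqref{pot} give
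\begin{equation}\label{Zlow}
\int_{t_1}^{t_2}Z\,dt\geq c(t_2-t_1)-C(\ell_1+\ell_2).
\end{equation}
The velocity $v=E^{-1}\int p\,dz$ is constant in time, and $|v|E\leq E-Z(t)/6$ for every $t$. So \eqref{pot} also gives $1-v^2\geq c$.

Let $\rho=2R(\eps)(\ell_1+t_2-t_1)$, so that $\rho\geq2R(\eps)\ell(t)$ on $[t_1,t_2]$. With $a(z)=\int_0^z\chi(s/\rho)\,ds$, define
\[
\mathcal M(t)=\iint a(z-z')p(t,z)e(t,z')\,dz\,dz',\qquad\mathcal G(t)=\langle u_t,u_{>1/\rho}\rangle .
\]
By \eqref{cons} and \eqref{tight},
\begin{align*}
\mathcal M'&=\iint a'(z-z')\big[\sigma(z)e(z')-p(z)p(z')\big]\,dz\,dz'\\
&=E\big(\|u_t\|^2+\|u_z\|^2-E-v^2E\big)+O(\eps)\\
&=E\big(\|u_z+vu_t\|^2+(1-v^2)(\|u_t\|^2-E)\big)+O(\eps).
\end{align*}
The equation, \eqref{sob} and \eqref{tight} give
\[
\mathcal G'=\|u_t\|^2-\|H^{1/2}u\|^2-Z+O(\eps)=2(\|u_t\|^2-E)-\tfrac23Z+O(\eps).
\]
Hence $\mathcal V=E^{-1}\mathcal M-\frac12(1-v^2)\mathcal G$ satisfies
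\begin{equation}\label{Vprime}
\mathcal V'\geq\tfrac13(1-v^2)Z-C\eps .
\end{equation}

At the endpoints we use \eqref{tight} with a second parameter $\eps'$. Since $|a(z)|\leq\min\{|z|,2\rho\}$ and $\|u_{>1/\rho}(t_i)\|\lesssim R(\eps')\ell_i+\eps'\rho$, we get
\[
|\mathcal V(t_i)|\lesssim R(\eps')\ell_i+\eps'\rho .
\]
Integrate \eqref{Vprime} and use \eqref{Zlow}. Choosing first $\eps$ small, and then $\eps'R(\eps)$ small, completes the proof.
\end{proof}

Let $t_n$ minimize $\ell_n$ on $J_n$. Since $\|u_n\|_{S(J_n)}\to\infty$, we have $|J_n|/\ell_n(t_n)\to\infty$. After translations, a rescaling and possibly a time reversal, we may assume
\[
t_n=0,\qquad z_n(0)=0,\qquad\ell_n(0)\to0,\qquad[0,T_n]\subset J_n,\qquad T_n\to\infty .
\]
Proposition \ref{virial} gives $\ell_n(t)\geq t/(2C_0)$ on $[0,T_n]$. Together with \eqref{tight} and \eqref{fsp}, this yields
\begin{gather}
\sup_{T>0}\limsup_n\|u_n\|_{S([T,2T])}<\infty,\label{ssA}\\
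\eta(K):=\limsup_n\sup_{0<t\leq T_n}\|(1-\Pi_{K/t})\psi_n(t)\|\to0\quad\text{as }K\to\infty,\label{ssB}\\
\lim_n\int_{|z|>2}e_n(1,z)\,dz=0.\label{ssC}
\end{gather}
We show that these three properties force $E[u_n]\to0$.

\subsection{Decay of the nonlinearity}

We first note that
\begin{equation}\label{ssD}
\lim_{K\to\infty}\sup_{T>0}\limsup_n\|Pu_n\|_{S([T,2T])}=0\qquad\text{for }P=P_{>K/T}\text{ or }1-\Pi_{K/T}.
\end{equation}
Indeed, split $[T,2T]$ into $m$ intervals on which $\|u_n^5\|_{L^1L^2}\lesssim1/m$. By \eqref{duh}, $\limsup_n\|Pu_n\|^5_{S([T,2T])}\lesssim m(\eta(K)+1/m)^5$. Now let $K\to\infty$ and then $m\to\infty$.

In the rest of this section, $N,M,K,T$ and $\Theta$ are powers of $2$.

\begin{lemma}\label{reg}
For all $N$ and $T$, we have $\displaystyle\limsup_n\|\Pi_Nu_n\|^4_{L^4_{[T,2T]}L^\infty}\lesssim T^{-1}$.
\end{lemma}

\begin{proof}
If $NT\leq1$, this follows from \eqref{S2} and \eqref{ssA}. For $K\leq\Theta$, define
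\begin{gather*}
\beta_\Theta(K)=\sup_N\limsup_n\|P_{>N}(u_n^5)\|_{L^1_{[K/N,\Theta/N]}L^2},\\
b(K)=\eta(\Theta)+\beta_\Theta(K),\qquad\gamma_\Theta(K)=\sum_{j\geq1}2^{-j/4}b(2^{-j}K).
\end{gather*}
Let $I=[K/N,\Theta/N]$. Using \eqref{duh} at $t_0=\Theta/N$ gives $\limsup_n\|P_{>N}u_n\|_{S(I)}\lesssim b(K)$. For $M=2^{-j}N$ with $j\geq1$, we have $I\subset[2^{-j}K/M,\Theta/M]$ and $P_{2M}=P_{2M}P_{>M}$. Applying \eqref{S2} to each such piece and summing gives
\begin{equation}\label{low}
\limsup_n\big(\|P_{\leq N}u_n\|_{L^4_IL^\infty}+\|\Pi_Nu_n\|_{L^4_IL^\infty}\big)\lesssim N^{1/4}\gamma_\Theta(K).
\end{equation}
The upper limit may be taken inside the sum because $\|u_n\|_{S(I)}$ is bounded. Next,
\[
|u^5-(u_{\leq N})^5|\lesssim|u_{>N}|^5+|u_{\leq N}|^4|u_{>N}|,\qquad\|u_{>N}\|\lesssim N^{-1}.
\]
With the first inequality in \eqref{F1}, we obtain
\begin{equation}\label{rec}
\beta_\Theta(K)\leq C\big(b(K)^5+\gamma_\Theta(K)^4\big),
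\end{equation}
where $C$ does not depend on $K$ or $\Theta$.

Put $\nu(K)=\beta_{2K}(K)$. It is bounded by \eqref{ssA}. It tends to zero as $K\to\infty$, by \eqref{ssD} and by \eqref{F1} with $N/\sqrt K$ in place of $M$. Since $b(K)\leq b(2K)+\nu(K)$,
\[
\gamma_\Theta(K)\lesssim b(K)+\tilde\nu(K),\qquad\tilde\nu(K):=\sum_{j\geq1}2^{-j/4}\nu(2^{-j}K)\to0\quad\text{as }K\to\infty.
\]
So, whenever $b(K)\leq1$,
\[
b(K)\leq\eta(\Theta)+C_1b(K)^4+C_1\tilde\nu(K)^4 .
\]
Fix $\delta\in(0,1/2]$ with $C_1(2\delta)^3\leq1/2$. Choose $K_0$ so that $\nu(K)\leq\delta$ and $\eta(K)+C_1\tilde\nu(K)^4\leq\delta/2$ for $K\geq K_0$. For $\Theta\geq K_0$ we have $b(\Theta)=\eta(\Theta)\leq\delta$. If $K\geq K_0$ and $b(2K)\leq\delta$, then $b(K)\leq2\delta$, and hence
\[
b(K)\leq2\eta(\Theta)+2C_1\tilde\nu(K)^4\leq\delta .
\]
By descending induction, this holds for all $K_0\leq K<\Theta$.

Let $\Theta\to\infty$. The increasing limit $\beta(K)=\lim\beta_\Theta(K)$ is finite, tends to zero as $K\to\infty$, and grows at most logarithmically as $K\to0$. Thus
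\[
\gamma(K):=\sum_{j\geq1}2^{-j/4}\beta(2^{-j}K)=\lim_{\Theta\to\infty}\gamma_\Theta(K)
\]
is finite and tends to zero as $K\to\infty$. By \eqref{rec}, $\beta(K)\leq C\gamma(K)^4$ for large $K$, so
\[
\gamma(2K)=2^{-1/4}\big(\gamma(K)+\beta(K)\big)\leq2^{-1/4}\gamma(K)\big(1+C\gamma(K)^3\big).
\]
This first gives $\gamma(K)\lesssim K^{-1/8}$ for $K\geq1$. The product of the factors $1+C\gamma(K)^3$ then converges, so in fact $\gamma(K)\lesssim K^{-1/4}$. Inserting this in \eqref{low}, with $K=NT$ and $\Theta\to\infty$, proves the lemma.
\end{proof}

\subsection{Analyticity}

For $k\geq0$, set
\[
a_k=\frac1{k!}\sup_{N,T}\limsup_n\Big(\|t^k\partial_z^k\Pi_Nu_n\|_{S([T,2T])}+\|t^k\partial_z^k\Pi_N\psi_n\|_{L^\infty_{[T,2T]}L^2}\Big).
\]

\begin{lemma}\label{analytic}
There is $r>0$ such that $\sum_ka_kr^k<\infty$.
\end{lemma}

\begin{proof}
By \eqref{ssA}, $a_0<\infty$. We claim that, for $k\geq1$ and with $C_2$ independent of $k$,
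\begin{equation}\label{maj}
a_k\leq C_2d_k,\qquad d_k:=a_{k-1}+\sum_{\substack{k_1+\dots+k_5=k\\ k_1,\dots,k_5<k}}a_{k_1}\cdots a_{k_5}.
\end{equation}
Let $v=\Pi_Mu_n$, and expand $\partial_z^k(v^5)$ by the Leibniz rule. On $[T,2T]$, the term with all derivatives on one factor obeys
\[
\|t^kv^4\partial_z^kv\|_{L^1L^2}\leq2T\|v\|_{L^4L^\infty}^4\|t^{k-1}\partial_z^{k-1}\Pi_M\psi_n\|_{L^\infty L^2}.
\]
We apply Lemma \ref{reg} to this term, and put all five factors of every other term in $S$. Uniformly in $M$ and $T$, we get
\begin{equation}\label{leib}
\limsup_n\|t^k\partial_z^k(v^5)\|_{L^1_{[T,2T]}L^2}\leq Ck!\,d_k .
\end{equation}

Now fix $k,N,T$ and let $\Theta\geq2T$. For $t\in[T,2T]$, Duhamel's formula reads
\[
t^k\partial_z^k\Pi_N\psi_n(t)=t^kU(t-\Theta)\partial_z^k\Pi_N\psi_n(\Theta)+i\int_t^\Theta\Big(\frac ts\Big)^kU(t-s)\Pi_N\big[s^k\partial_z^k(u_n^5)\big]\,ds .
\]
By \eqref{ssB},
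\[
\limsup_n\|\partial_z^k\Pi_N\psi_n(\Theta)\|\leq N^k\eta(\sqrt\Theta)+C\Theta^{-k/2},
\]
which tends to zero as $\Theta\to\infty$. In the integral, replace $u_n^5$ by $(\Pi_Mu_n)^5$. The operator $\partial_z^k\Pi_N$ is bounded on $L^2$. So, for fixed $\Theta$, \eqref{ssD} shows that the error vanishes when $n\to\infty$ and then $M\to\infty$.

Since $(t/s)^k\leq\min\{1,2T/s\}$, we can sum \eqref{leib} over the intervals $[2^jT,2^{j+1}T]$, $j\geq0$. By \eqref{S1} and Minkowski's inequality, the integral contributes at most $Ck!\,d_k$ to both norms in the definition of $a_k$. This proves \eqref{maj}. In particular, all the $a_k$ are finite.

Let $B_m=\sum_{k=1}^ma_kr^k$, with $B_0=0$. Each product in $d_k$ has at least two nonzero indices. Therefore
\[
B_m\leq C_2r(a_0+B_{m-1})+C_2\big[(a_0+B_{m-1})^5-a_0^5-5a_0^4B_{m-1}\big].
\]
If $B_{m-1}\leq1$, the right side is at most $C_3(r+B_{m-1}^2)$. For small $r$, induction gives $B_m\leq2C_3r$ for all $m$.
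\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{abstractthm}]
Let $m_n$ be the spectral measure of $D_z$ at $\psi_n(1)$. By \eqref{ssB} these measures are tight, so a subsequence converges weakly to a measure $m$. By \eqref{ssB} and the definition of $a_k$, we have $\int\xi^{2k}\,dm\leq(k!\,a_k)^2$. Lemma \ref{analytic} then gives $\int e^{r|\xi|}\,dm<\infty$. Consequently,
\[
\Gamma(\zeta)=\int\cos(\zeta\xi)\,dm(\xi)=\lim_n\Re\langle\psi_n(1,y,z+\zeta),\psi_n(1,y,z)\rangle
\]
is real analytic on $\R$.

The real part on the right is the sum of the autocorrelations of $\partial_tu_n$, $\partial_zu_n$ and $\cL^{1/2}u_n$ at time $1$. By \eqref{ssC}, it tends to zero for $|\zeta|>4$. Hence $\Gamma\equiv0$, and $\|\psi_n(1)\|^2\to\Gamma(0)=0$. This contradicts $E[u_n]\to E_c>0$. So $\mathcal S(E)$ is finite for every $E$, and the local theory gives global existence and scattering.
\end{proof}

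\section{Planar domains: Proof of Proposition \ref{domains}}

Functions on $\Omega$ are extended by zero. The Dirichlet heat kernel of any open set lies between $0$ and the free heat kernel, so (H1) holds. We prove (H2), starting with the sets in case (ii), which we call \textit{monotone}.

\begin{lemma}\label{mono}
For each $\eps>0$ there are $T_\eps$ and $C_\eps$ with the following property. Let $\Omega$ be monotone, and let $(f,f_t)\in C([0,T_\eps];H^1_0(\Omega)\times L^2(\Omega))$ solve $f_{tt}-\Delta f=F$ in $\Omega$, with $f$ real and $\|f\|_{H^1}+\|f_t\|\leq1$ at all times. Then
\[
\frac1{T_\eps}\int_0^{T_\eps}\|f\|_{L^4}\,dt\leq\eps+C_\eps\|F\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and homogeneity, it suffices to treat $F=0$. Write $s=y_2$, and define functions of $(t,s)$ by
\[
(\alpha,\beta,\kappa,p,m)=\int\big(f_t^2,\ f_s^2,\ f_{y_1}^2,\ -f_tf_s,\ f^2\big)\,dy_1 .
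\]
Set $e=\frac12(\alpha+\beta+\kappa)$, $\sigma=\frac12(\alpha+\beta-\kappa)$ and $q=\alpha-\beta-\kappa$. Then
\begin{equation}\label{marg}
e_t+p_s=0,\qquad q=\tfrac12(m_{tt}-m_{ss}),\qquad p_t+\sigma_s\geq0 .
\end{equation}
By density it suffices to check these for data in $D(\cL)\times H^1_0$. The two identities follow by testing the equation with $a(s)f_t$ and $a(s)f$. For the inequality, let $0\leq a\in C_c^\infty(\R)$, and let $f^h$ be $f$ transported for time $h\geq0$ by the field $a(s)\partial_s$. By monotonicity, $f^h\in H^1_0(\Omega)$. Hence
\[
\|\nabla f^h\|^2-\|\nabla f\|^2\geq2\langle\cL f,f^h-f\rangle .
\]
Dividing by $h$ and letting $h\downarrow0$ gives $\langle\cL f,af_s\rangle\geq\frac12\int a'(\beta-\kappa)$. Thus $\frac d{dt}\int ap\geq\int a'\sigma$, as required.

The function $\Phi(t,s)=\int_{-\infty}^se$ takes values in $[0,1]$. For $|v|\leq1$, we have $(\partial_s+v\partial_t)\Phi=e-vp\geq\kappa/2$. Therefore
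\begin{equation}\label{flux}
\iint_{|t-t_*-vs|\leq2}\kappa\,dt\,ds\leq8\qquad\text{for all }t_*\in\R\text{ and }|v|\leq1 .
\end{equation}

Let $R$ be a large integer and $T=R^3$. A bar denotes convolution in $(t,s)$ with $R^{-2}\chi(t/2R)\chi(s/2R)$. For $4R\leq t\leq T-4R$,
\[
\bar\alpha+\bar\beta\lesssim R^{-1},\qquad|\bar q|\lesssim R^{-3},\qquad\int|\bar q|\,ds\lesssim R^{-2}.
\]
By \eqref{marg}, $\frac d{dt}\int\bar p\,\bar\Phi\,ds\geq\int(\bar e\bar\sigma-\bar p^2)\,ds$. Since $e=\alpha-q/2$ and $\sigma=\beta+q/2$, we obtain
\begin{equation}\label{det}
\int_{4R}^{T-4R}\!\!\int(\bar\alpha\bar\beta-\bar p^2)\,ds\,dt\lesssim1+TR^{-3}\lesssim1 .
\end{equation}
The integrand is nonnegative by the Cauchy-Schwarz inequality.

Suppose that $\int_0^T\|f\|_{L^4}\,dt>\eps T$. Constants may now depend on $\eps$, but not on $R$. We have $\|f\|_{L^4}^4\lesssim\|f\|_{H^1}^2\sup_Q\|f\|_{L^2(Q)}^2$, where $Q$ ranges over unit squares, and $\|f_t\|\leq1$. So for at least $cT$ integers $i$ there is a cube $[i,i+1]\times Q_i$ on which $\int f^2\geq c$. If $D$ is the projection on the $(t,s)$ plane of any unit cube with $\int f^2\geq c/4$, the bound $f^2\leq2\sqrt{m\kappa}$ gives
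\begin{equation}\label{heavy}
\iint_D\kappa\gtrsim1 .
\end{equation}

Divide $[4R,T-4R]$ into intervals of length $R$. A fixed proportion of them contain at least $cR$ of our cubes. Among those, choose an interval $J$ contributing at most $CR^{-2}$ to \eqref{det}. By \eqref{heavy} and finite speed of propagation, only boundedly many of the cubes over $J$ can have $s$ coordinates which are pairwise more than $10R$ apart. So there is an interval $J'$ of length $R$ such that at least $c'R$ of the cubes project into $J\times J'$.

Choose a point of $J\times J'$ at which $\bar\alpha\bar\beta-\bar p^2\lesssim R^{-4}$. At that point, $\bar\alpha-\bar\beta=\bar\kappa+\bar q\gtrsim R^{-1}$. Thus $v=\bar p/\bar\alpha$ satisfies $|v|\leq1$. Integrating over $y_1\in\R$ and over the square of side $4R$ centered at that point, we get
\[
\iiint|f_s+vf_t|^2\leq R^2\big(\bar\beta-\bar p^2/\bar\alpha\big)\lesssim R^{-1}.
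\]
Now translate one of these cubes by $(vh,h)$ in $(t,s)$. The $L^2$ norm of $f$ on it changes by $O(hR^{-1/2})$. So \eqref{heavy} holds for all integers $0\leq h\leq c''\sqrt R$. The projections of these translates do not overlap, and they lie in a single strip as in \eqref{flux}. This is impossible for large $R$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{domains}]
By scaling, we work on $\lambda\Omega$ with $f(t)=e^{it\sqrt\cL}P_1g$ and $\|g\|\leq1$. For $0<\tau<1$, the heat kernel bound and \eqref{bern} give
\[
\|f\|_{L^\infty}\leq\|e^{-\tau\cL}f\|_{L^\infty}+\|(1-e^{-\tau\cL})f\|_{L^\infty}\lesssim\tau^{-1/4}\|f\|_{L^4}+\tau .
\]
It is therefore enough to prove that, for every $\eps>0$,
\begin{equation}\label{goal}
\frac1T\int_0^T\|f\|_{L^4}\,dt\lesssim_\Omega\eps\quad\text{for all large }T,\text{ uniformly in }\lambda\text{ and }g .
\end{equation}
We apply Lemma \ref{mono} to real and imaginary parts, on consecutive intervals of length $T_\eps$. In case (ii), this gives \eqref{goal} at once. Assume now (i).

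\textit{Large $\lambda$.} Choose a finite smooth partition of unity $\{\varphi_i\}$ on $\overline\Omega$. One function is supported in $\Omega$ and equals $1$ near infinity. Each of the others is supported in a ball in which $\Omega$ coincides with a rotated epigraph. Each $\varphi_i(y/\lambda)f$ then solves a Dirichlet wave equation on a rotated monotone set, possibly $\R^2$, with a source which is $O(1/\lambda)$ in $L^2$. Lemma \ref{mono} gives \eqref{goal} for $\lambda\geq\lambda_0(\eps)$.

\textit{Bounded $\lambda$.} For $\lambda\leq\lambda_0$, the complement of $\lambda\Omega$ lies in a fixed ball $B(0,r)$ with $r\geq1$. Let $B=B(0,5r)$. We claim that
\begin{equation}\label{cluster}
\lim_{\delta\to0}\ \sup_{\lambda\leq\lambda_0,\ \frac12\leq\omega\leq1}\big\|\mathbf 1_B\mathbf 1_{[\omega-\delta,\omega+\delta]}(\sqrt\cL)\big\|_{L^2\to L^2}=0 .
\end{equation}
Otherwise there are $\lambda_n\to\lambda_*$, $\omega_n\to\omega_*$ and unit vectors $g_n$ in the domain of the Dirichlet Laplacian on $\lambda_n\Omega$, with $\|(\cL-\omega_n^2)g_n\|\to0$ and $\|g_n\|_{L^2(B)}\geq c$. If $\lambda_*>0$, rescale them back to $\Omega$. A weak $H^1$ limit is then a nonzero $L^2$ solution of $\Delta g+k^2g=0$ in $\Omega$, with $k>0$. If $\lambda_*=0$, we obtain such a solution in $\R^2\setminus\{0\}$. By Rellich's theorem \cite{Re}, an $L^2$ solution of this equation outside a ball vanishes there. Analyticity and connectedness give $g=0$, a contradiction.

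Decompose $f=\sum f_j$ according to spectral intervals of $\sqrt\cL$ of length $1/T$. Take a Schwartz function $w\geq\mathbf 1_{[0,1]}$ whose Fourier transform is supported in $[-1,1]$. Then $\int w(t/T)\langle\mathbf 1_Bf_j,f_k\rangle\,dt=0$ for $|j-k|\geq3$. Hence \eqref{cluster} gives
\begin{equation}\label{rage}
\frac1T\int_0^T\|f\|_{L^2(B)}^2\,dt\to0\quad\text{as }T\to\infty,
\end{equation}
uniformly in $\lambda\leq\lambda_0$ and $g$.

Let $\varphi(y)=\chi(|y|/2r)$. The function $(1-\varphi)f$ solves the wave equation on $\R^2$ with source $F=[\Delta,\varphi]f$. Since $\|\cL f\|\leq1$, integration by parts against a cutoff and the Gagliardo-Nirenberg inequality give
\[
\|F\|+\|\varphi f\|_{L^4}\lesssim\|f\|_{L^2(B)}^{1/2}.
\]
By \eqref{rage}, the time averages of both terms tend to zero. Lemma \ref{mono}, applied to $(1-\varphi)f$ on $\R^2$, now gives \eqref{goal}. This proves Proposition \ref{domains}, and with it Theorem \ref{main}.
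\end{proof}

\end{document}
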